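\documentclass[10pt]{article}
\usepackage[a4paper,margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\R}{\mathcal R}
\newcommand{\WX}{\langle (X_j)_{j\in\omega}\rangle}
\newcommand{\y}{\mathbf y}

\title{Ramsey monoids by a single recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agostini and Colla proved that a finite monoid is Ramsey exactly when it is
aperiodic and its principal right ideals form a chain. We give a short,
self-contained proof. A greedy rule selects a generator $r_i$ of each ideal in
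the chain, and the idempotent ultrafilter that yields the coloring theorem is
then given by an explicit formula in the $r_i$ and one arbitrary element of
the smallest ideal. The same method proves their second main theorem, on
$\YY$-controllable monoids.
\end{abstract}

\tableofcontents

\medskip\noindent\textit{MSC: Primary 05D10. Secondary 20M32, 54D80.}

\section{Introduction}

By Hindman's theorem \cite{Hi}, whenever a semigroup is finitely colored, some
infinite sequence has all its ordered finite products in one color. Carlson
\cite{Ca} and Gowers \cite{Go} found versions in which each factor may first be
changed by an endomorphism from a prescribed finite monoid. Solecki \cite{So}
asked in effect which monoids can play this role, and set up the following
framework.

A \emph{pointed $M$-set} is a set $X$ with an action of the monoid $M$ and a
\emph{distinguished point} $x$ such that $Mx=X$. The action on a sequence
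$(X_j)_{j\in\omega}$ of such sets is \emph{uniform} if the individual actions
agree on overlaps. Let $\WX$ be the set of non-empty words $z_0\cdots z_k$ with
$z_l\in X_{j_l}$ for some $j_0<\dots<j_k$. A uniform action extends to these
words letter by letter. A sequence $\bar s$ in $\WX$ is \emph{basic} if all
concatenations $s_{i_0}\cdots s_{i_k}$ with $i_0<\dots<i_k$ lie in $\WX$. Its
\emph{span} is
\[
\langle\bar s\rangle_M=\{m_0(s_{i_0})\cdots m_k(s_{i_k}) :
k\in\omega,\ i_0<\dots<i_k,\ m_l\in M,\ \text{some } m_l=1\}.
\]

\begin{definition}
A monoid $M$ is \emph{Ramsey} if, given pointed $M$-sets $(X_j)_{j\in\omega}$
with uniform action and a finite coloring of $\WX$, one can always find a basic
sequence with monochromatic span whose terms each contain a distinguished point.
\end{definition}

Write $\XX(M)=\{aM:a\in M\}$, and call a family of sets \emph{linear} if it is a
chain under inclusion. The monoid $M$ is \emph{aperiodic} if each $a\in M$
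satisfies $a^{N+1}=a^N$ for some $N$. Solecki showed that linearity of $\XX(M)$
is necessary for a finite monoid to be Ramsey, and that it is sufficient for the
monoids he called almost $\R$-trivial. Agostini and Colla \cite{AC} completed
the classification.

\begin{theorem}[main theorem 1 of \cite{AC}]\label{main1}
For a finite monoid $M$, being Ramsey is equivalent to being aperiodic with
linear $\XX(M)$.
\end{theorem}

Their second theorem concerns a property from \cite{So} that generalizes a
theorem of Furstenberg and Katznelson \cite{FK}. Let $\YY(M)$ be the set of
non-empty chains in $\XX(M)$, where $x\le_\YY y$ means that $x$ is an initial
segment of $y$. The monoid acts on it by $mx=\{mI:I\in x\}$. Let
$(\langle\YY(M)\rangle,\vee)$ be the semigroup with generators $\YY(M)$ and
relations $x\vee y=y\vee x=y$ for $x\le_\YY y$.

The monoid $M$ is \emph{$\YY$-controllable} if the following holds for all
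$(X_j)_{j\in\omega}$ and all colorings as above, all finite
$F\subseteq\langle\YY(M)\rangle$ and all maximal $\y\in\YY(M)$. There is a basic
sequence $\bar s$, with a distinguished point in each term, such that the color
of $m_0(s_{i_0})\cdots m_k(s_{i_k})$, for $i_0<\dots<i_k$, depends only on
$m_0\y\vee\dots\vee m_k\y$ whenever this element is in $F$. Finally, let
$\XX_\R(M)$ consist of the ideals $I\in\XX(M)$ such that $I=aM$ for at least two
elements $a$.

\begin{theorem}[main theorem 2 of \cite{AC}]\label{main2}
Every finite aperiodic monoid with linear $\XX_\R(M)$ is $\YY$-controllable, and
every finite $\YY$-controllable monoid is aperiodic.
\end{theorem}

In \cite{AC}, sufficiency in Theorem~\ref{main1} is deduced from
Theorem~\ref{main2}, which is proved in three stages. The first finds a minimal
idempotent $u$ of a compact semigroup $U$ such that $a(u)$ depends only on $aM$.
The second applies \cite[Lemma~2.5]{So}, an induction along $\YY(M)$ that at each
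step builds a compact subsemigroup of a power of $U$ and takes a new idempotent
in it. The third extracts the sequence, either through Solecki's function arrays
or through coheirs.

We prove Theorem~\ref{main1} directly. The first two stages are replaced by the
recursion
\[
u_0=1,\qquad
u_i=\text{the identity of the group containing } u_{i-1}\,r_i(v)\,u_{i-1}.
\]
Here $v$ is any element of the smallest ideal of $U$, and $r_1,\dots,r_n$ are
suitably chosen generators of the principal right ideals of $M$. Passing to the
identity of a group commutes with every endomorphism. The action of $M$ on the
$u_i$ can therefore be computed from the formula, and no later correction is
needed. The third stage becomes a short continuity argument. The only results we
quote are the Ellis--Numakura lemma and the basic properties of the semigroup
$\beta S$.

Section~\ref{sec:monoids} chooses the $r_i$, and Section~\ref{sec:dynamics}
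studies the recursion. Section~\ref{sec:coloring} completes the proof of
Theorem~\ref{main1}. Section~\ref{sec:Y}, which is not needed for that proof,
obtains Theorem~\ref{main2} with the same tools. Section~\ref{sec:remarks}
records what is borrowed from earlier work.

\section{Aperiodic monoids with linear $\XX(M)$}\label{sec:monoids}

Aperiodicity is used through one standard fact, called $\R$-rigidity in
\cite{AC}.

\begin{lemma}\label{rigid}
In an aperiodic monoid, $keM=eM$ implies $ke=e$.
\end{lemma}

\begin{proof}
Write $e=ket$. Then $e=k^Net^N$ for all $N$, and choosing $N$ with
$k^{N+1}=k^N$ gives $ke=e$.
\end{proof}

For the rest of this section, $M$ is finite and aperiodic, and $\XX(M)$ is
linear. Every non-empty right ideal is a finite union of principal ones, hence
principal. So the right ideals of $M$ form a chain
\[
\varnothing=I_0\subsetneq I_1\subsetneq\dots\subsetneq I_n=M,
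\]
and $R_i=I_i\setminus I_{i-1}$ is the set of those $a$ with $aM=I_i$. Notice that
$mI_i$ is again a right ideal for each $m\in M$.

\begin{proposition}\label{generators}
There are $r_1\in R_1,\dots,r_n\in R_n$ with the following property. If
$m\in M$, $i\ge1$ and $mI_i=I_j$, then either
\begin{enumerate}
\item[\rm(a)] $mI_{i-1}=I_j$, or
\item[\rm(b)] $mI_{i-1}=I_{j-1}$ and $mr_i=r_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
List the elements $e$ of $M$ in non-decreasing order of $|eM|$. We always have
$|keM|\le|eM|$, and by linearity equality forces $keM=eM$. So, by
Lemma~\ref{rigid},
\begin{equation}\label{earlier}
ke=e\quad\text{or}\quad ke\text{ is listed before }e .
\end{equation}

Let $e_i$ be the first $e$ such that $R_ie$ meets $R_i$. It exists, since $e=1$
qualifies. Fix $a\in R_i$ with $ae_i\in R_i$, and put $r_i=ae_i$. Given
$b\in R_i$, write $a=bk$. Then $b(ke_i)=r_i\in R_i$, so $ke_i$ is not listed
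before $e_i$. By \eqref{earlier}, $ke_i=e_i$, and hence $be_i=r_i$. Thus
\[
R_ie_i=\{r_i\}.
\]

Now let $mI_i=I_j$ and suppose that (a) fails, so that
$mI_{i-1}\subseteq I_{j-1}$. We also have $mR_i\subseteq R_j$, because
$maM=mI_i$ for $a\in R_i$. Since $mI_{i-1}$ and $mR_i$ cover $I_j$, it follows
that
\[
mI_{i-1}=I_{j-1}\qquad\text{and}\qquad mR_i=R_j .
\]
For $a\in R_i$ and $e\in M$, the element $ae$ lies in $I_{i-1}\cup R_i$, so
$ae\in R_i$ if and only if $mae\in R_j$. Hence $R_ie$ meets $R_i$ if and only if
$R_je$ meets $R_j$. Therefore $e_i=e_j$, and
$mr_i\in mR_ie_i=R_je_j=\{r_j\}$.
\end{proof}

\begin{example}
For Gowers' monoid each $R_i$ is a singleton, and there is nothing to choose.
For Carlson's monoid $A\cup\{1\}$, where $ab=b$ for $a,b\in A$, the rule gives
the first letter of $A$ as $r_1$, and $r_2=1$. Here $ar_2\ne r_1$ for the other
letters $a\in A$, so the equation $mr_i=r_j$ cannot be required in case (a).
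\end{example}

\section{Dynamics in the smallest ideal}\label{sec:dynamics}

Let $U$ be a \emph{compact right topological monoid}, that is, a monoid with a
compact Hausdorff topology in which every map $x\mapsto xy$ is continuous. The
Ellis--Numakura lemma \cite[Theorem~2.5]{HS} says that each non-empty closed
subsemigroup of $U$ contains an idempotent. Idempotents are partially ordered by
$p\le q\iff pq=qp=p$. The next fact is classical \cite[Chapters 1 and 2]{HS}, and
we include its proof for completeness.

\begin{proposition}\label{kernel}
The monoid $U$ has a smallest two-sided ideal $K$. For each $x\in K$, the set
$xUx$ is a group containing $x$.
\end{proposition}

\begin{proof}
Zorn's lemma and compactness give a minimal closed left ideal $L_0$. As every
$Ux$ is closed, $L_0$ is minimal among all left ideals, and then so is each
$L_0y$. The ideal $K=L_0U$ is the smallest one, since any two-sided ideal meets
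$L_0$ and hence contains it.

Let $x\in K$. Then $L=Ux$ is a minimal left ideal, so $Lz=L$ for all $z\in L$.
Thus $\{y\in L:yx=x\}$ is a non-empty closed subsemigroup, and it contains an
idempotent $e$. From $Le=L$ we get $xe=x$. For $z\in eUe\subseteq L$ there is $y$
with $yz=e$, and then $(eye)z=e$. So $eUe$ is a group. It contains $x$, whence
$xUx=x(eUe)x=eUe$.
\end{proof}

Now let $M$ act on $U$ by endomorphisms fixing $1$. For $I=aM$ put
\[
U_I=a(U),\qquad K_I=a(K).
\]
If $aM\subseteq bM$, then $a(U)\subseteq b(U)$. So $U_I$ depends only on $I$ and
increases with $I$. Since $a\colon U\to U_I$ is a surjective homomorphism, $K_I$
is the smallest ideal of $U_I$, and so it too depends only on $I$. For the same
reason, $xU_Ix$ is a group containing $x$ whenever $x\in K_I$. Clearly
$m(U_I)=U_{mI}$ and $K_M=K$.

If $z$ lies in a subgroup of $U$, let $z^0$ be the identity of that subgroup. This
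is unambiguous: if $e$ and $f$ are two such identities, then $e\in Uz$ and
$f\in zU$, so $e=ef=f$. Define
\[
p\star x=(pxp)^0
\]
whenever $pxp$ lies in a subgroup. Endomorphisms map groups to groups, so
\begin{equation}\label{natural}
m(p\star x)=m(p)\star m(x)\qquad\text{for all }m\in M .
\end{equation}

\begin{lemma}\label{star}
Let $I\in\XX(M)$ and $p,x\in U_I$, with $p$ idempotent.
\begin{enumerate}
\item[\rm(1)] If $x\in K_I$, then $p\star x$ is defined, lies in $K_I$, and
satisfies $p\star x\le p$.
\item[\rm(2)] If $p\in K_I$, then $p\star x=p$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $z=pxp$ lies in $K_I$, so $z^0\in zU_Iz\subseteq K_I\cap pUp$. In (2),
$pxp$ lies in the group $pU_Ip$, whose identity is $p$.
\end{proof}

\begin{theorem}\label{dynamics}
Let $M$ be finite and aperiodic with linear $\XX(M)$, and let $I_0,\dots,I_n$ be
as in Section~\ref{sec:monoids}. There are idempotents
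$1=u_0\ge u_1\ge\dots\ge u_n$ in $U$ such that $u_n\in K$ and
\begin{equation}\label{equivariant}
m(u_i)=u_j\quad\text{whenever}\quad mI_i=I_j .
\end{equation}
\end{theorem}

\begin{proof}
Take $r_1,\dots,r_n$ from Proposition~\ref{generators} and any $v\in K$. Set
\[
u_0=1,\qquad u_i=u_{i-1}\star r_i(v).
\]
By induction and Lemma~\ref{star}(1), for $i\ge1$ the element $u_i$ is an
idempotent of $K_{I_i}$ with $u_i\le u_{i-1}$.

We prove \eqref{equivariant} by induction on $i$, the case $i=0$ being trivial.
Let $i\ge1$ and $mI_i=I_j$. By \eqref{natural},
\[
m(u_i)=m(u_{i-1})\star (mr_i)(v).
\]
In case (b) of Proposition~\ref{generators}, the right side is
$u_{j-1}\star r_j(v)=u_j$. In case (a) it is $u_j\star(mr_i)(v)$, where
$u_j\in K_{I_j}$ and $(mr_i)(v)\in U_{I_j}$. This equals $u_j$ by
Lemma~\ref{star}(2).
\end{proof}

\section{Coloring theorems}\label{sec:coloring}

We use the following standard facts \cite[Chapters 3 and 4]{HS}. For a discrete
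monoid $S$, the space $\beta S$ of ultrafilters on $S$ is a compact right
topological monoid extending $S$, in which $y\mapsto wy$ is continuous for each
$w\in S$. Endomorphisms of $S$ extend uniquely to continuous endomorphisms of
$\beta S$, and finite colorings extend to continuous colorings. The closure
$\overline V$ of a two-sided ideal $V$ of $S$ is a two-sided ideal of $\beta S$.

Let $M$ be a finite monoid and let $S$ be the free monoid on the alphabet
$\omega\times M$, with the action $m(j,a)=(j,ma)$ on letters. Call $j$ the
\emph{position} of the letter $(j,a)$. Let $T_k$ be the set of words, the empty
one included, whose positions are strictly increasing and at least $k$. Put
\[
U=\bigcap_{k\in\omega}\overline{T_k}\subseteq\beta S .
\]
This set is compact and $M$-invariant, and it contains $1$. It is also closed
under products. Indeed, let $x,y\in U$. For $w\in T_k$ we have
$wT_l\subseteq T_k$ for large $l$, so $wy\in\overline{T_k}$. Letting $w$ tend to
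$x$ gives $xy\in\overline{T_k}$. Thus Section~\ref{sec:dynamics} applies to $U$.

Let $V$ be the ideal of words containing a letter of the form $(j,1)$. It meets
every $T_k$, so $\overline V\cap U$ is non-empty by compactness, and is an ideal
of $U$. Hence it contains $K$. In other words, every $u\in K$ contains all the
sets $V\cap T_k$.

The next lemma is a form of the Galvin--Glazer argument.

\begin{lemma}\label{extract}
Let $u\in K$ and let $Q\subseteq U$ be finite. Let $(X_j)_{j\in\omega}$ be
pointed $M$-sets with uniform action, and let $\WX$ be finitely colored. Then
there is a basic sequence $\bar s$, with a distinguished point in each term, such
that for $i_0<\dots<i_k$ the color of $m_0(s_{i_0})\cdots m_k(s_{i_k})$ depends
only on $m_0(u)\cdots m_k(u)$, provided that
\[
m_l(u)\cdots m_k(u)\in Q\qquad\text{for } 1\le l\le k .
\]
\end{lemma}

\begin{proof}
We may assume $1\in Q$. Let $x_j$ be the distinguished point of $X_j$, and let
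$\pi$ substitute $ax_j$ for each letter $(j,a)$. Then $\pi$ respects
concatenation and the action of $M$, and it maps the non-empty words of $T_0$
into $\WX$. Give each such word $w$ the color of $\pi(w)$, give the rest of $S$
one fixed color, and extend this to a continuous coloring $c$ of $\beta S$.

We choose words $w_0,w_1,\dots$ recursively. At stage $i$, let $P_i$ be the
finite set consisting of the empty word and all products
$m_0(w_{i_0})\cdots m_l(w_{i_l})$ with $i_0<\dots<i_l<i$. For $p\in S$, the map
$x\mapsto p\,m(x)\,q$ is continuous on $\beta S$. So the points $x$ satisfying
\begin{equation}\label{replace}
c\big(p\,m(x)\,q\big)=c\big(p\,m(u)\,q\big)
\qquad\text{for all }p\in P_i,\ m\in M,\ q\in Q
\end{equation}
form a neighborhood of $u$. This neighborhood meets $V\cap T_N$, where $N$
exceeds all positions used so far. Let $w_i$ be a word in the intersection.

In the product $m_0(w_{i_0})\cdots m_k(w_{i_k})$, replace
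$w_{i_k},w_{i_{k-1}},\dots,w_{i_0}$ by $u$, one at a time and in this order. When
$w_{i_l}$ is replaced, the part to the left of $m_l(w_{i_l})$ is in $P_{i_l}$ and
the part to the right is in $Q$. By \eqref{replace} the color never changes, so
it equals $c(m_0(u)\cdots m_k(u))$. The words $s_i=\pi(w_i)$ are as required.
\end{proof}

For necessity we take $X_j=M$ for all $j$, with distinguished point $1$. Then
$\WX$ is the set of non-empty words over $M$. A \emph{variable word} is one
containing the letter $1$. Say that $a,b\in M$ are \emph{separated} if some finite
coloring gives $a(s)t$ and $b(s)t$ different colors for every variable word $s$
and every word $t$, possibly empty.

\begin{lemma}\label{separated}
Let $M$ be a finite monoid.
\begin{enumerate}
\item[\rm(1)] If $aM$ and $bM$ are incomparable, then $a$ and $b$ are separated.
\item[\rm(2)] If $M$ is not aperiodic, there are separated $a,b$ with $aM=bM$.
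\end{enumerate}
\end{lemma}

\begin{proof}
In each case we choose $C\subseteq M$ and color a word by its first letter from
$C$, with one more color for words that have none.

(1) Let $C=\{a,b\}$. The word $a(s)$ contains $a$, and it omits $b$ because
$b\notin aM$. So $a(s)t$ has color $a$. Symmetrically, $b(s)t$ has color $b$.

(2) Choose $d$ with $d^{N+1}\ne d^N$ for all $N$. For large $N$, the set
$C=\{d^k:k\ge N\}$ is a non-trivial group. Let $a$ be its identity and let
$b\in C\setminus\{a\}$, so that $aM=bM$. For $x\in M$ we have $bx=b(ax)$ and
$ax=b^{-1}(bx)$, so $ax\in C$ if and only if $bx\in C$. This happens for $x=1$.
Let $x$ be the first letter of $s$ for which it happens. The two colors are $ax$
and $b(ax)$, which are distinct elements of the group $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Suppose that $M$ is Ramsey. The words $a(s_0)s_1$ and $b(s_0)s_1$ lie in the span
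of $\bar s$ for all $a,b\in M$, so no two elements are separated. By
Lemma~\ref{separated}, $\XX(M)$ is linear and $M$ is aperiodic.

Conversely, suppose that $M$ is aperiodic and $\XX(M)$ is linear. Take
$u_0\ge\dots\ge u_n$ from Theorem~\ref{dynamics}, and put $u=u_n$ and
$Q=\{u_0,\dots,u_n\}$. By \eqref{equivariant}, each $m(u)$ lies in $Q$. Since
$u_iu_j=u_{\max(i,j)}$, every product $m_0(u)\cdots m_k(u)$ lies in $Q$, and it
equals $u$ if some $m_l$ is $1$. So the sequence given by Lemma~\ref{extract} has
a monochromatic span.
\end{proof}

\section{$\YY$-controllable monoids}\label{sec:Y}

When $\XX(M)$ is not linear, Proposition~\ref{generators} is not available. We
use the following lemma instead, and run the recursion twice.

\begin{lemma}\label{merge}
Let $M$ be finite and aperiodic with linear $\XX_\R(M)$. If $a\ne b$ and $aM=bM$,
then $ae=be=a$ for some $e$ with $eM\in\XX_\R(M)$.
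\end{lemma}

\begin{proof}
Write $b=af$ and $a=bh$. Let $e=(fh)^N$, with $N$ so large that $efh=fhe=e$. Then
$ae=a$ and $efM=eM$. The elements $e$ and $ef$ are distinct, because left
multiplication by $a$ sends them to $a$ and $b$. Likewise $hefM=heM$, and $he$ and
$hef$ are distinct, because left multiplication by $b$ sends them to $a$ and $b$.
So $eM$ and $heM$ both belong to $\XX_\R(M)$. They have the same size, as
$e=f(he)$, and hence they coincide. Lemma~\ref{rigid} gives $he=e$, and so
$be=bhe=ae=a$.
\end{proof}

\begin{theorem}\label{dynamicsY}
Let $M$ be finite and aperiodic with linear $\XX_\R(M)$, acting on $U$ as in
Section~\ref{sec:dynamics}. There is a map $g$ from $\YY(M)$ to the idempotents of
$U$ that reverses order, satisfies $m(g(x))=g(mx)$, and sends maximal elements
into $K$.
\end{theorem}

\begin{proof}
Let $J_1\subsetneq\dots\subsetneq J_l=M$ enumerate $\XX_\R(M)\cup\{M\}$. Choose
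$v_i\in K_{J_i}$, and put $p_0=1$ and $p_i=p_{i-1}\star v_i$. By
Lemma~\ref{star}(1), $p_i\in K_{J_i}$ for $i\ge 1$, and $w=p_l\in K$ satisfies
$w\le p_i$ for all $i$.

We claim that $a(w)$ depends only on $aM$. Let $a\ne b$ and $aM=bM=I$. Take $e$
from Lemma~\ref{merge}, say $eM=J_i$, and write $p_i=e(z)$ with $z\in K$. Then
$a(p_i)$ and $b(p_i)$ both equal $q=a(z)$, which is therefore an idempotent of
$K_I$. Since $w=p_iwp_i$, the idempotents $a(w)$ and $b(w)$ lie in the group
$qU_Iq$. So both equal $q$.

We may thus define $\varphi(aM)=a(w)$. Then $\varphi(I)\in K_I$ and
$m(\varphi(I))=\varphi(mI)$. Put $g(\varnothing)=1$. For a chain $x$ with largest
element $I$, put $x^-=x\setminus\{I\}$ and
\[
g(x)=g(x^-)\star\varphi(I).
\]
By induction and Lemma~\ref{star}(1), $g(x)$ is an idempotent of $K_I$ below
$g(x^-)$. So $g$ reverses order. A maximal chain in the order $\le_\YY$ has
largest element $M$, so $g$ sends it into $K$. Finally, by \eqref{natural} and
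induction on $|x|$,
\[
m(g(x))=g(m(x^-))\star\varphi(mI).
\]
If $mI\notin m(x^-)$, this is the definition of $g(mx)$. Otherwise $m(x^-)=mx$ has
largest element $mI$, and the right side is $g(mx)$ by Lemma~\ref{star}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Suppose that $M$ is aperiodic with linear $\XX_\R(M)$, and fix $F$ and $\y$. Apply
Theorem~\ref{dynamicsY} to the monoid $U$ of Section~\ref{sec:coloring}, and let
$u=g(\y)\in K$. As $g$ reverses order, it extends to a homomorphism on
$\langle\YY(M)\rangle$, and
\[
m_0(u)\cdots m_k(u)=g(m_0\y\vee\dots\vee m_k\y).
\]
It remains to find a finite set $Q$ for Lemma~\ref{extract}.

For a word over $\YY(M)$, let $\lambda$ be the least number of consecutive blocks
into which it can be cut so that the letters of each block are pairwise
$\le_\YY$-comparable. Deleting a letter does not increase $\lambda$. Neither does
inserting $x\le_\YY y$ next to a letter $y$: we may add $x$ to the block of $y$,
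since all these letters are initial segments of the largest one. Hence $\lambda$
is invariant under the defining relations, and is well defined on
$\langle\YY(M)\rangle$.

Let $N$ bound $\lambda$ on $F$. If $m_0\y\vee\dots\vee m_k\y\in F$, then each
final segment $m_l\y\vee\dots\vee m_k\y$ has $\lambda\le N$. Each block collapses
to its largest letter, so this segment is a product of at most $N$ elements of
$\YY(M)$. Let $Q$ be the finite set of products of at most $N$ elements of
$g[\YY(M)]$. Lemma~\ref{extract} now shows that $M$ is $\YY$-controllable.

For the second statement, suppose that $M$ is $\YY$-controllable and $aM=bM$. The
chain $\y=\{M\}$ is maximal in $\YY(M)$, and $a\y=b\y$. Taking $F=\{a\y\}$, we get
for every finite coloring of the words over $M$ a variable word $s$ such that
$a(s)$ and $b(s)$ have the same color. So $a$ and $b$ are not separated, and $M$
is aperiodic by Lemma~\ref{separated}(2).
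\end{proof}

\section{Final remarks}\label{sec:remarks}

Theorems~\ref{main1} and~\ref{main2} are due to Agostini and Colla, building on
Solecki. See also \cite{Co} for further developments. The contribution of this
note is Proposition~\ref{generators}, together with the use of the operation
$\star$ to obtain equivariant idempotents by a formula. The proofs of
Theorems~\ref{dynamics} and~\ref{dynamicsY} do not even require the action on $U$
to be continuous.

Several ingredients have predecessors.

\begin{itemize}
\item The aim of building a decreasing chain of idempotents that the
endomorphisms map to one another goes back to Gowers \cite{Go}. Lupini
\cite[Lemma~2.1]{Lu} and Solecki \cite[Lemma~2.5]{So} use ordered products along
a chain, in which repeated terms collapse. Both combine this with repeated
applications of the Ellis--Numakura lemma in a product semigroup, and this is the
step that $\star$ removes.

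\item Recursions of the shape $\rho_{i+1}=(\rho_iw_{i+1}\rho_i)^{(i+1)!}$ were
used by Reilly and Zhang \cite{RZ} and by Almeida and Volkov \cite{AV} to produce
an idempotent in the smallest ideal of a free profinite semigroup. Our recursion
has the same form, with the identity of a group in place of a high power.

\item Choosing a right multiplier that generates a smallest possible right ideal,
as we do for $e_i$, is a device of \cite[Section~3]{AC}. Lemma~\ref{merge}
condenses the two algebraic lemmas of that section, and the construction of $w$
in Theorem~\ref{dynamicsY} follows the argument given there.

\item Lemma~\ref{extract} is an ultrafilter counterpart of the coheir arguments in
\cite{CZ} and \cite[Section~5]{AC}. The two parts of Lemma~\ref{separated} are
variants of \cite[Corollary~4.5(ii)]{So} and of the first-letter coloring in
\cite[Section~4]{AC}.
\end{itemize}

\end{document}
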